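\documentclass[12pt]{amsart}

\numberwithin{equation}{section}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\def\ca{{\mathcal A}}
\def\cd{{\mathcal D}}
\def\cg{{\mathcal G}}
\def\ch{{\mathcal H}}
\def\cn{{\mathcal N}}
\def\ga{{\mathfrak A}}
\def\gb{{\mathfrak B}}
\def\bb{{\mathbb B}}
\def\bc{{\mathbb C}}
\def\bn{{\mathbb N}}
\def\bp{{\mathbb P}}
\def\bq{{\mathbb Q}}
\def\bz{{\mathbb Z}}
\def\a{\alpha}
\def\g{\gamma}
\def\s{\sigma}
\def\f{\varphi}
\def\om{\omega}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}

\begin{document}

\title[A sharp Ryll-Nardzewski Theorem]
{A Sharp Ryll-Nardzewski Theorem for Quantum Stochastic Processes and the Braidability of Spreadable Sequences}
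\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that spreadability and exchangeability coincide on every permutation-invariant quotient of an infinite free product of $C^*$-algebras that is spanned by monomials whose interlacing graphs have paths of bounded length. This extends a theorem of Aiello, Del Vecchio and Rossi, which requires the indices of the monomials to be monotone, and the conclusion fails if all paths are allowed. The result comes from a dichotomy valid for every spreadable process: the permuted copies of its two-sided distribution are either all equal or linearly independent. We then show that no hypothesis is needed if permutations are replaced by braids: a process is spreadable if and only if it has the distribution of a braidable one. This answers a question of Evans, Gohm and K\"ostler.
\end{abstract}

\maketitle

\section{Introduction}

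A sequence of random variables is exchangeable if its law does not change when finitely many of its terms are rearranged, and spreadable if all of its subsequences have the same law. Ryll-Nardzewski \cite{RN} proved that for infinite sequences the two properties are equivalent. The equivalence is lost when the variables do not commute. K\"ostler \cite{K} showed that spreadability still implies a form of conditional independence, but that it no longer implies exchangeability. Two problems arise from this. One is to determine how much non-commutativity the classical theorem tolerates. The other is to find a group symmetry that accounts for spreadability in general.

The first problem was addressed by Aiello, Del Vecchio and Rossi in \cite{ADR}. The distribution of a quantum process is a state on the free product $\ast_\bn\ga$ of copies of a sample algebra $\ga$, and relations among the variables are encoded by an ideal $I$. By \cite[Theorem 3.2]{ADR}, spreadable states on $\ast_\bn\ga/I$ are exchangeable provided that $I$ is invariant under permutations and the quotient is spanned by monomials with strictly monotone indices. This covers tensor products and the CAR algebra. Del Vecchio and Rossi \cite[Corollary 6.8]{DR} have since shown that, under the same two hypotheses, spreadability can be relaxed to stationarity together with a factorization property, while Fidaleo and Vincenzi \cite{FV} have studied exchangeable states on twisted tensor products. To our knowledge, the spanning hypothesis itself has not been weakened.

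Our main result, Theorem \ref{main}, replaces it with a much weaker condition. We say that two indices $s,t$ interlace in a monomial if they occur in the pattern $s\ldots t\ldots s$ or $t\ldots s\ldots t$, and we regard the interlacing pairs as the edges of a graph. The Ryll-Nardzewski theorem then holds on every permutation-invariant quotient spanned by monomials whose graphs contain no path of some fixed length $d$. The indices may come in any order, and there is no bound on the number of repetitions. The theorem of \cite{ADR} is contained in the case $d=1$, and Example \ref{star} shows that larger values of $d$ give new models. The condition is optimal in the following sense. By Theorem \ref{sharp}, a subgraph-closed class of graphs can be allowed in the spanning hypothesis if and only if it omits some path.

The reason behind Theorem \ref{main} is a dichotomy that needs no assumption on the quotient. In Theorem \ref{dichotomy} we prove that, for a spreadable process that is not exchangeable, the permuted copies of the two-sided distribution are linearly independent. Thus a single non-trivial linear relation among them forces exchangeability, and the spanning hypothesis serves only to produce such a relation. For faithful states we also give, in Proposition \ref{normal}, a criterion that involves no spanning hypothesis.

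For the second problem, Gohm and K\"ostler \cite{GK} proposed the infinite braid group and proved that braidable sequences are spreadable. Evans, Gohm and K\"ostler \cite{EGK17} asked whether the converse holds, and expected a negative answer. They return to the question in \cite{EGK26}, where they study its analogues for semi-cosimplicial Hilbert spaces and sets. In \cite[Theorem 3.12]{ADR} a spreadable process is exhibited for which no suitable braid action exists on the algebra generated by the process. As noted in \cite[Remark 3.13]{ADR}, this leaves open whether a braidable process with the same distribution exists. We show that one always does, both for $C^*$-algebras (Theorem \ref{braid}) and in the von Neumann algebraic setting of \cite{GK} (Theorem \ref{braidvN}). The essential input is Dehornoy's ordering of braids \cite{D}.

Several of our tools are borrowed. The extension of a spreadable distribution to a larger ordered index set appears in \cite[Section 4]{ADR} and \cite{HL}. Lemma \ref{average} is an elementary form of the ergodic averaging in \cite{K} and \cite[Lemma 3.5]{ADR}; see also \cite[Section 9]{EGK26}. The repeated use of the Cauchy--Schwarz inequality through Lemma \ref{doubling} is modelled on arguments for uniformity norms \cite{Go}. The expansion of functions of a total order in products of signs goes back to Varchenko and Gelfand \cite{VG}, and the alternating sum in the proof of Theorem \ref{main} is an instance of the pairing between graphs and iterated Lie brackets \cite{Si}.

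The preliminary section fixes the notation and introduces interlacing graphs. Sections \ref{secRN} and \ref{secbraid} can then be read independently of each other.

\section{Preliminaries}

\subsection{Processes and their distributions}
We write $\bn=\{0,1,2,\ldots\}$. All $C^*$-algebras and $*$-homomorphisms are unital, and ``increasing'' means strictly increasing. The group of finitely supported permutations of a set $X$ is denoted by $\bp_X$.

Let $\ga$ be a $C^*$-algebra. For a set $X$, let $\ast_X\ga$ be the full unital free product of copies of $\ga$ indexed by $X$, with embeddings $i_j$, $j\in X$. A map $f:X\to Y$ induces a $*$-homomorphism $\a_f:\ast_X\ga\to\ast_Y\ga$ with $\a_f\circ i_j=i_{f(j)}$. If $f$ is injective, then so is $\a_f$, because a left inverse of $f$ induces one of $\a_f$. We therefore regard $\ast_F\ga$ as a subalgebra of $\ast_X\ga$ when $F\subset X$. The union of these subalgebras over all finite $F$ is dense.

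A quantum stochastic process is a quadruple $(\ga,\ch,\{\iota_j\}_{j\in\bn},\xi)$, where the $\iota_j$ are representations of $\ga$ on $\ch$ and $\xi$ is a unit vector, cyclic for the algebra they generate. Its \emph{distribution} is the state $\f$ on $\ast_\bn\ga$ with
$$\f(i_{j_1}(a_1)\cdots i_{j_n}(a_n))=\langle\iota_{j_1}(a_1)\cdots\iota_{j_n}(a_n)\xi,\xi\rangle\,.$$
By the GNS construction, every state arises in this way. The process, or its distribution, is \emph{exchangeable} if $\f\circ\a_\s=\f$ for all $\s\in\bp_\bn$, and \emph{spreadable} if $\f\circ\a_h=\f$ for all increasing $h:\bn\to\bn$. Exchangeability implies spreadability, since on a finite set every increasing map agrees with an element of $\bp_\bn$. We say that $\f$ \emph{factorizes} through $\ast_\bn\ga/I$ if it vanishes on the ideal $I$.

\subsection{Changing the index set}
\begin{lem}\label{extension}
Let $\f$ be a spreadable state on $\ast_\bn\ga$ and $X$ a totally ordered set. There is a unique state $\f_X$ on $\ast_X\ga$ that restricts to $\f\circ\a_f$ on $\ast_F\ga$ whenever $F\subset X$ is finite and $f:F\to\bn$ is increasing. If $g:Y\to X$ is increasing, then $\f_X\circ\a_g=\f_Y$.
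\end{lem}
\begin{proof}
Every such $f$ is of the form $h\circ e$, where $e$ is the increasing bijection of $F$ onto $\{0,\ldots,|F|-1\}$ and $h:\bn\to\bn$ is increasing. Hence $\f\circ\a_f$ does not depend on $f$. These states are compatible as $F$ varies, so they define a state on $\ast_X\ga$. The last assertion is immediate on finite subsets of $Y$.
\end{proof}

When several orders on the same set are in play, we write $\f_\prec$ for the state associated with the order $\prec$. For $\s\in\bp_\bn$ we have $\f\circ\a_\s=\f_\prec$, where $j\prec k$ means $\s(j)<\s(k)$, and the same holds on $\bz$.

Two distinct total orders on a finite set disagree on some pair that is consecutive for the first one. Swapping this pair lowers the number of disagreements by one. So we can pass from one order to the other by \emph{swaps}, that is exchanges of two consecutive elements, involving only pairs on which the two orders disagree. In particular, a spreadable $\f$ is exchangeable if and only if $\f_\prec=\f_{\prec'}$ whenever $\prec,\prec'$ are total orders on a finite set that differ by one swap.

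\subsection{Interlacing graphs}
A \emph{monomial} is an expression $w=i_{j_1}(a_1)\cdots i_{j_n}(a_n)$ with $a_1,\ldots,a_n\in\ga$ and arbitrary indices $j_1,\ldots,j_n$.

\begin{defin}
Two distinct indices $s,t$ \emph{interlace} in $w$ if $(s,t,s)$ or $(t,s,t)$ is a subsequence of $(j_1,\ldots,j_n)$. The \emph{interlacing graph} $\Gamma(w)$ has the indices of $w$ as vertices and the interlacing pairs as edges.
\end{defin}

Thus two indices fail to interlace exactly when all occurrences of one of them lie to the left of all occurrences of the other. A \emph{path of length $d$} in a graph consists of $d+1$ distinct vertices, each adjacent to the next. It need not be an induced subgraph. A \emph{linear forest} is a finite disjoint union of paths, possibly of length zero.

\section{Non-commutative Ryll-Nardzewski theorem}\label{secRN}

\subsection{The main theorem and a dichotomy}

\begin{thm}\label{main}
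Let $I$ be a closed two-sided ideal of $\ast_\bn\ga$ such that:
\begin{itemize}
\item[(i)] $\a_\s(I)=I$ for all $\s\in\bp_\bn$;
\item[(ii)] for some $d\geq1$, the monomials whose interlacing graph contains no path of length $d$ span a dense subspace of $\ast_\bn\ga/I$.
\end{itemize}
Then a process whose distribution factorizes through $\ast_\bn\ga/I$ is spreadable if and only if it is exchangeable.
\end{thm}

If the indices of a monomial are pairwise distinct, its graph has no edges. So the case $d=1$ already contains \cite[Theorem 3.2]{ADR}. Applying the theorem to the kernel of the GNS representation, in which permutations are unitarily implemented when the state is exchangeable, we obtain the following.

\begin{cor}
Let $(\ga,\ch,\{\iota_j\}_{j\in\bn},\xi)$ be a process such that, for some $d$, the monomials whose interlacing graph contains no path of length $d$ span a dense subspace of $C^*(\iota_j(\ga):j\in\bn)$. The process is exchangeable if and only if it is spreadable and the action of $\bp_\bn$ passes to this $C^*$-algebra.
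\end{cor}

Theorem \ref{main} will be deduced from the next result, which holds on the whole free product.

\begin{thm}\label{dichotomy}
Let $\f$ be a spreadable state on $\ast_\bn\ga$ that is not exchangeable. Then:
\begin{itemize}
\item[(a)] the states $\f_\bz\circ\a_\s$, $\s\in\bp_\bz$, are linearly independent;
\item[(b)] for every $n\geq1$ there is $m\in\bn$ such that the $n!$ states $\f\circ\a_\s$, with $\s$ supported in $\{m,\ldots,m+n-1\}$, are linearly independent.
\end{itemize}
\end{thm}

For the proofs, fix a spreadable state $\f$. We first show that the value of $\f$ on a monomial depends only on the relative order of interlacing indices.

\begin{lem}\label{average}
Let $Y$ be a totally ordered set and $F\subset Y$ a finite subset. Let $t_1<\ldots<t_{2N}$ be points of $Y$ such that the interval $[t_1,t_{2N}]$ does not meet $F$. Let $x\in\ast_{F\cup\{t\}}\ga$, where $t\notin F$, and let $x_k$ be obtained from $x$ by renaming $t$ as $t_k$. Then
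$$z:=\frac1N\Big(\sum_{k\leq N}x_k-\sum_{k>N}x_k\Big)\quad\text{satisfies}\quad\f_Y(z^*z)\leq\frac{4\|x\|^2}{N}\,.$$
\end{lem}
\begin{proof}
By Lemma \ref{extension}, $a:=\f_Y(x_k^*x_k)$ does not depend on $k$, and $c:=\f_Y(x_k^*x_l)$ does not depend on the pair $k<l$. For $k>l$ the value is $\bar c$. Therefore
$$N^2\f_Y(z^*z)=2Na+2N(N-1)\,{\rm Re}\,c-2N^2\,{\rm Re}\,c=2N(a-{\rm Re}\,c)\,,$$
and both $a$ and $|c|$ are at most $\|x\|^2$.
\end{proof}

\begin{prop}\label{interlace}
Let $w$ be a monomial with indices in a set $X$. If two total orders $\prec,\prec'$ on $X$ agree on every edge of $\Gamma(w)$, then $\f_\prec(w)=\f_{\prec'}(w)$.
\end{prop}
\begin{proof}
We may assume that $X$ is finite and that the orders differ by the swap of a single pair that does not interlace. Name this pair $s,t$ in such a way that $w=yx$, where $y$ does not involve $t$ and $x$ does not involve $s$. Put $F=X\setminus\{s,t\}$. Let $Y$ be the ordered set obtained from $X$ by replacing the two consecutive points $s,t$ with
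$$t_1<\ldots<t_N<s<t_{N+1}<\ldots<t_{2N}\,,$$
and let $z$ be as in Lemma \ref{average}. The number $\f_Y(yx_k)$ equals one of $\f_\prec(w)$, $\f_{\prec'}(w)$ for $k\leq N$, and the other for $k>N$. By the Cauchy--Schwarz inequality,
$$|\f_\prec(w)-\f_{\prec'}(w)|^2=|\f_Y(yz)|^2\leq\|y\|^2\f_Y(z^*z)\leq\frac{4\|x\|^2\|y\|^2}{N}\,.$$
Now let $N\to\infty$.
\end{proof}

We next study what happens when a block of consecutive indices is permuted while the other indices stay in place. A \emph{frame} is a finite totally ordered set $F=F_-\cup F_+$, split into two possibly empty parts with $F_-<F_+$. Let $S$ be a finite set disjoint from $F$. For a total order $\prec$ on $S$, we write $\f^F_\prec$ for the state on $\ast_{F\cup S}\ga$ given by inserting $(S,\prec)$ between $F_-$ and $F_+$. Let $V(S)$ be the set of all functions on the total orders of $S$ of the form
$$f_z(\prec):=\f^F_\prec(z)\,,\qquad F\text{ a frame},\quad z\in\ast_{F\cup S}\ga\,.$$
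Any two frames embed in a third one, so $V(S)$ is a vector space. Since it is finite-dimensional, a single frame suffices to represent all of its elements.

Let $L$ be a forest with vertex set $S$ and edge set $E$, and fix an orientation of each edge. Put $\eps_e(\prec)=1$ if $\prec$ agrees with the orientation of $e$, and $\eps_e(\prec)=-1$ otherwise. As $L$ has no cycles, every sign vector $\eps\in\{\pm1\}^E$ comes from some total order. If a function $f$ of the order depends only on the sign vector, we set
$$\Delta_Lf:=\sum_{\eps\in\{\pm1\}^E}{\rm sgn}(\eps)f(\eps)\,,\qquad{\rm sgn}(\eps):=\prod_{e\in E}\eps_e\,.$$
We say that $\f$ \emph{detects} $L$ if $V(S)$ contains such a function with $\Delta_Lf\neq0$. This does not depend on the orientation chosen.

A monomial $z$ with indices in $F\cup S$ is \emph{adapted} to $L$ if any two elements of $S$ that interlace in $z$ are adjacent in $L$. In this case $f_z$ depends only on the sign vector, by Proposition \ref{interlace}, and we write $\Delta_L(z)$ for $\Delta_Lf_z$.

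\begin{lem}\label{doubling}
Let $z$ be a monomial adapted to $L$, and let $R\subset S$ have at most one element. Let $S',L',z'$ be the copies of $S,L,z$ obtained by giving new names to the elements of $S\setminus R$, with the frame unchanged and $L'$ oriented like $L$. If $z^*z'$ is adapted to the forest $L\cup L'$, then
$$\Delta_{L\cup L'}(z^*z')\geq|\Delta_L(z)|^2\,.$$
\end{lem}
\begin{proof}
Fix $M\geq2$. For each $k\in\{1,\ldots,M\}$ and $\eps\in\{\pm1\}^E$, take a copy $S_{k,\eps},L_{k,\eps},z_{k,\eps}$ of $S,L,z$, in such a way that distinct copies of $S$ intersect exactly in $R$. Since $|R|\leq1$, the union of the $L_{k,\eps}$ is a forest. Its vertex set therefore has a total order $\prec$ that induces the sign vector $\eps$ on $L_{k,\eps}$, for all $k$ and $\eps$. Put
$$\psi=\f^F_\prec\,,\qquad Z_k=\sum_\eps{\rm sgn}(\eps)z_{k,\eps}\,,\qquad Z=\frac1M\sum_{k=1}^MZ_k\,.$$
By Lemma \ref{extension}, we have $\psi(z_{k,\eps})=f_z(\eps)$, and $\psi(z_{k,\eps}^*z_{l,\eps'})=f_{z^*z'}(\eps,\eps')$ for $k\neq l$. Hence $\psi(Z)=\Delta_L(z)$, and $\psi(Z_k^*Z_l)=\Delta_{L\cup L'}(z^*z')$ for $k\neq l$. It follows that
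$$|\Delta_L(z)|^2\leq\psi(Z^*Z)=\frac{M-1}{M}\,\Delta_{L\cup L'}(z^*z')+\frac1{M^2}\sum_{k=1}^M\psi(Z_k^*Z_k)\,.$$
The last term lies between $0$ and $4^{|E|}\|z\|^2/M$. Let $M\to\infty$.
\end{proof}

\begin{lem}\label{forests}
If $\f$ is not exchangeable, then it detects every linear forest.
\end{lem}
\begin{proof}
We first treat long paths. Call a monomial with indices in $F\cup\{0,\ldots,N\}$ an \emph{$N$-chain} if, for all $j,k\in\{0,\ldots,N\}$ with $j+2\leq k$, every occurrence of $j$ lies to the left of every occurrence of $k$. An $N$-chain is adapted to the path $P_N$ with successive vertices $0,\ldots,N$.

Since $\f$ is not exchangeable, some swap changes the value of some monomial $z$. Call the swapped indices $0,1$ and take the remaining ones as the frame. Then $z$ is a $1$-chain with $\Delta_{P_1}(z)\neq0$.

Suppose that $z$ is an $N$-chain with $\Delta_{P_N}(z)\neq0$, and form $z'$ with $R=\{0\}$. Taking the adjoint reverses the sequence of indices. Hence $z^*z'$ is a $2N$-chain for the enumeration
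$$N,\ldots,2,1,0,1',2',\ldots,N'\,.$$
Indeed, the indices $1,\ldots,N$ occur only in $z^*$, the indices $1',\ldots,N'$ occur only in $z'$, and the required relations within each factor are those of $z$. Lemma \ref{doubling} gives $\Delta_{P_{2N}}(z^*z')\neq0$. By induction, every path of length $2^p$ has an adapted monomial with non-zero $\Delta$.

Now take $R=\emptyset$. If $z$ is adapted to $L$, then $z^*z'$ is adapted to the disjoint union $L\cup L'$. Repeated use of Lemma \ref{doubling} shows that, for all $p$ and $q$, the state $\f$ detects the disjoint union of $2^q$ paths of length $2^p$.

Every linear forest is obtained from one of these by successively deleting vertices of degree at most one. It remains to check that such a deletion preserves detection. Let $f\in V(S)$ witness that $L$ is detected, and let $t\in S$ have degree at most one. For a total order on $S\setminus\{t\}$, let $f_+$ be the value of $f$ when $t$ is added as the largest element, and $f_-$ its value when $t$ is added as the smallest. Moving $t$ into the frame, we see that $f_\pm\in V(S\setminus\{t\})$. Both functions depend only on the signs of the edges of $L-t$. If $t$ is isolated, then $\Delta_{L-t}f_+=\Delta_Lf$. If $t$ has degree one, its edge has opposite signs in the two extensions, so $\Delta_{L-t}(f_+-f_-)=\pm\Delta_Lf$. In either case $L-t$ is detected.
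\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Let $S$ have $n$ elements. We claim that $V(S)$ contains all functions on the total orders of $S$. Fix an order $s_1\prec_0\ldots\prec_0s_n$, and let $E$ be the edge set of the path $s_1,\ldots,s_n$, oriented according to $\prec_0$. For $J\subset E$ put $\eps_J=\prod_{e\in J}\eps_e$.

By Lemma \ref{forests}, applied to the linear forest $L=(S,J)$, there is $f\in V(S)$ that depends only on $(\eps_e)_{e\in J}$ and has $\Delta_Lf\neq0$. Such a function is a linear combination of the $\eps_{J'}$ with $J'\subset J$, and the coefficient of $\eps_J$ is $2^{-|J|}\Delta_Lf$. By induction on $|J|$, all the $\eps_J$ lie in $V(S)$. Hence so does $\prod_{e\in E}(1+\eps_e)/2$, which is the indicator function of $\prec_0$. This proves the claim.

It follows that, for a suitable frame $F$, the $n!$ states $\f^F_\prec$ are linearly independent. Let $m=|F_-|$, and identify $F_-$, $S$, $F_+$ with three successive intervals of $\bn$ starting at $0$. The $\f^F_\prec$ are then the restrictions of the states $\f\circ\a_\s$ with $\s$ supported in $S$, which proves (b). In $\bz$ there is room for the frame around any finite interval, and any finite subset of $\bp_\bz$ is supported in such an interval. This proves (a).
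\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\f$ vanishes on $I$ and is spreadable but not exchangeable. Let $S=\{m,\ldots,m+2^d-1\}$ be the interval given by Theorem \ref{dichotomy}(b) for $n=2^d$. Halving $S$ repeatedly produces blocks of sizes $2^d,2^{d-1},\ldots,1$. Let $\cd$ be the set of blocks of size at least two, and let $D_-<D_+$ be the halves of $D\in\cd$.

For $\eps\in\{\pm1\}^\cd$, define a total order $\prec_\eps$ on $\bn$ as follows. For every $D\in\cd$, the half $D_-$ precedes $D_+$ if $\eps_D=1$, and follows it if $\eps_D=-1$. Pairs not contained in $S$ keep their usual order. The states $\f_{\prec_\eps}$ are of the form $\f\circ\a_\s$ for distinct permutations $\s$ supported in $S$. Hence
$$\psi:=\sum_{\eps\in\{\pm1\}^\cd}\Big(\prod_{D\in\cd}\eps_D\Big)\f_{\prec_\eps}$$
is a non-zero bounded functional. By (i) it vanishes on $I$. By (ii) there is then a monomial $w$ with $\psi(w)\neq0$ such that $\Gamma(w)$ contains no path of length $d$.

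Changing $\eps_D$ affects only the pairs in $D_-\times D_+$. If no edge of $\Gamma(w)$ joined $D_-$ to $D_+$, the terms of $\psi(w)$ would cancel in pairs by Proposition \ref{interlace}. So every $D\in\cd$ has an edge between its halves.

We show by induction on $h$ that each block of size $2^h$ induces a connected subgraph of $\Gamma(w)$ containing a path of length $h$. This is trivial for $h=0$. Suppose it holds for both halves of $D$, and let $u\in D_-$, $v\in D_+$ be adjacent. Then $D$ is connected. Within $D_-$, go from $u$ to a path of length $h$ by a shortest route, and then follow that path to its farther end. This gives a path in $D_-$ that starts at $u$ and has length at least $h/2$. There is a similar path in $D_+$ starting at $v$. Together with the edge $uv$, they form a path of length at least $h+1$.

For $h=d$ we obtain a path of length $d$ in $\Gamma(w)$, a contradiction.
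\end{proof}

\begin{rem}
Theorem \ref{dichotomy} also gives a criterion of a different kind. Under (i), the conclusion of Theorem \ref{main} holds as soon as some non-zero element of the group algebra $\bc[\bp_\bn]$ acts as zero on $\ast_\bn\ga/I$. Indeed, suppose that this element involves only permutations supported in a set of $n$ points. For every $m$, one of its conjugates involves only permutations supported in $\{m,\ldots,m+n-1\}$ and still acts as zero, which is incompatible with (b).
\end{rem}

\subsection{Examples and counterexamples: optimality of the hypothesis}
We begin with a model that is covered by Theorem \ref{main} but not by \cite[Theorem 3.2]{ADR}. Its tracial states are studied through exchangeability in \cite{GK10}.

\begin{example}\label{star}
Let $G=\bp_{\bn\cup\{\star\}}$ and $\ga=C^*(\bz_2)$. Sending the generator of the $j$-th copy of $\ga$ to the transposition $g_j=(\star\ j)$ realizes $C^*(G)$ as a quotient of $\ast_\bn\ga$. Condition (i) holds because $\bp_\bn$ acts on $G$ by conjugation.

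A cycle that moves $\star$ can be written as $g_{j_1}\cdots g_{j_k}$, and any other cycle as $g_{j_1}\cdots g_{j_k}g_{j_1}$, where $j_1,\ldots,j_k$ enumerate the natural numbers that it moves. By the cycle decomposition, every element of $G$ is represented by a monomial whose interlacing graph is a disjoint union of stars. So (ii) holds with $d=3$, and all spreadable states on $C^*(G)$ are exchangeable.

On the other hand, monomials with distinct indices give only linear combinations of the identity and of cycles through $\star$. These are annihilated by the bounded functional $x\mapsto{\rm tr}((0\ 1)x)$, where ${\rm tr}$ is the canonical trace, whereas $(0\ 1)$ is not. Hence ordered monomials do not span a dense subspace.
\end{example}

Condition (i) cannot be omitted, as the twisted tensor products of \cite[Proposition 3.9]{ADR} show. The next theorem shows that (ii) cannot be omitted either, and that no further class of interlacing graphs closed under subgraphs can be allowed in it.

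\begin{thm}\label{sharp}
For $\ga=\bc^3$ there is a $\bp_\bn$-invariant ideal $I$ such that $\ast_\bn\ga/I$ is the closed span of monomials whose interlacing graphs are linear forests, and carries a spreadable state that is not exchangeable.

Consequently, let $\cg$ be a class of finite graphs closed under isomorphisms and subgraphs, and replace {\rm (ii)} by the condition that the monomials $w$ with $\Gamma(w)\in\cg$ span a dense subspace of the quotient. Then Theorem \ref{main} remains true, for all $\ga$ and $I$, if and only if some path does not belong to $\cg$.
\end{thm}
\begin{proof}
Write $\ga=C^*(\bz_3)$, with unitary generator $u$, and put $u_j=i_j(u)$ and $\lambda=e^{2\pi i/3}$. Let $K=\bigoplus_\bn\bz_3$, with standard generators $e_j$. For each total order $\prec$ on $\bn$, define a representation $\pi_\prec$ of $\ast_\bn\ga$ on $\ell^2(K)$ by
$$\pi_\prec(u_j)\delta_\nu=\lambda^{\sum_{k\succ j}\nu_k}\,\delta_{\nu+e_j}\,,\qquad\nu\in K\,.$$
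These operators are unitaries of order three, and
\begin{equation}\label{torus}
\pi_\prec(u_ju_k)=\lambda\,\pi_\prec(u_ku_j)\qquad\text{for }j\prec k\,.
\end{equation}
Let $I$ be the intersection of the kernels of all the $\pi_\prec$. For $\s\in\bp_\bn$, the representation $\pi_\prec\circ\a_\s$ is unitarily equivalent to the one associated with the pull-back of $\prec$ under $\s$. So $I$ is invariant.

Let $\f$ be the vector state of $\pi_<$ given by $\delta_0$, where $<$ is the usual order. For $j_1<\ldots<j_n$, the value $\f(u_{j_1}^{m_1}\cdots u_{j_n}^{m_n})$ is $1$ if all exponents are divisible by $3$, and $0$ otherwise. Together with \eqref{torus}, this shows that $\f$ is spreadable. It is not exchangeable, since $\f(u_0u_1u_0^*u_1^*)=\lambda$ and $\f(u_1u_0u_1^*u_0^*)=\bar\lambda$.

For $j\neq k$ put
$$q_{jk}=\frac{u_ju_ku_j^*u_k^*-\bar\lambda1}{\lambda-\bar\lambda}\,.$$
Then $\pi_\prec(q_{jk})$ is the identity if $j\prec k$, and zero otherwise. Let $w$ be a word in the $u_j$ with index set $S$, and let $m(s)$ be the total exponent of $u_s$ in $w$. For an enumeration $\mathbf s=(s_1,\ldots,s_n)$ of $S$, let $c_{\mathbf s}$ be the phase produced by sorting $w$ with \eqref{torus} when $s_1\prec\ldots\prec s_n$. We have
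$$w\equiv\sum_{\mathbf s}c_{\mathbf s}\,u_{s_1}^{m(s_1)}q_{s_1s_2}u_{s_2}^{m(s_2)}q_{s_2s_3}\cdots q_{s_{n-1}s_n}u_{s_n}^{m(s_n)}\pmod I\,,$$
because in each $\pi_\prec$ exactly one term survives, and it equals $\pi_\prec(w)$. Expanding the factors $q_{jk}$, we obtain monomials in which $s_a$ and $s_b$ can interlace only if $|a-b|=1$. Their graphs are linear forests, and the first assertion follows.

If $\cg$ contains all paths, it contains all linear forests, and the above is a counterexample. Otherwise there is $d\geq1$ such that no member of $\cg$ contains a path of length $d$, and Theorem \ref{main} applies.
\end{proof}

For faithful states, (ii) can be traded for a von Neumann algebraic form of (i), imposed on the extension of the process to the rationals. The assumption on $\xi$ below holds, for instance, whenever $\f$ is a trace.

\begin{prop}\label{normal}
Let $\f$ be spreadable, let $(\pi,\ch,\xi)$ be the GNS triple of $\f_\bq$, and suppose that $\xi$ is separating for $\cn=\pi(\ast_\bq\ga)''$. Then $\f$ is exchangeable if and only if $\f_\bq\circ\a_{(0\,1)}=\psi\circ\pi$ for some normal state $\psi$ of $\cn$.
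\end{prop}
\begin{proof}
If $\f$ is exchangeable, take the vector state of $\xi$. Conversely, let $F$ be a frame and $x\in\ast_{F\cup\{s,t\}}\ga$. Embed $F$ increasingly in $\bq$ with $F_-<0$ and $F_+>2$, and put $s=0$. Choose rationals
$$0<t_1<\ldots<t_N<1<t_{N+1}<\ldots<t_{2N}<2\,,$$
and let $z_N$ be the element of Lemma \ref{average}, with $F\cup\{0\}$ in place of $F$. The sequence $\pi(z_N)$ is bounded and $\pi(z_N)\xi\to0$. Since $\xi$ is separating, $\pi(z_N)\to0$ strongly, so $\psi(\pi(z_N))\to0$. But the transposition moves $s$ to $1$, so that
$$\psi(\pi(z_N))=\f^F_{t\prec s}(x)-\f^F_{s\prec t}(x)$$
for every $N$. Hence no swap changes the state, and $\f$ is exchangeable.
\end{proof}

\section{Braidability of spreadable processes}\label{secbraid}

\subsection{A Ryll-Nardzewski theorem for the braid group}
The braid group $\bb_\bn$ has generators $\s_1,\s_2,\ldots$ and relations
$$\s_k\s_{k+1}\s_k=\s_{k+1}\s_k\s_{k+1}\,,\qquad\s_k\s_l=\s_l\s_k\quad\text{for }|k-l|\geq2\,.$$
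The following is the $C^*$-algebraic form of \cite[Definition 0.1]{GK}.

\begin{defin}\label{defbraid}
Let $\gb$ be a $C^*$-algebra with a state $\om$. A sequence of $*$-homomorphisms $\iota_n:\ga\to\gb$, $n\in\bn$, is \emph{braidable} if there is an action $\rho$ of $\bb_\bn$ on $\gb$ by $\om$-preserving automorphisms such that
\begin{equation}\label{PRL}
\iota_n=\rho(\s_n\cdots\s_1)\circ\iota_0\quad(n\geq1)\,,\qquad\rho(\s_n)\circ\iota_0=\iota_0\quad(n\geq2)\,.
\end{equation}
Its distribution is the state $\om\circ\pi_0$, where $\pi_0:\ast_\bn\ga\to\gb$ is determined by $\pi_0\circ i_n=\iota_n$.
\end{defin}

As in \cite{GK}, and in contrast with \cite[Definition 3.11]{ADR}, the algebra $\gb$ need not be generated by the ranges of the $\iota_n$.

\begin{thm}\label{braid}
A state on $\ast_\bn\ga$ is spreadable if and only if it is the distribution of a braidable sequence.
\end{thm}

We need a known consequence of the braid relations, see \cite{GK}. Suppose that $\bb_\bn$ acts on a set, that $x_0$ is fixed by $\s_n$ for all $n\geq2$, and that $x_n:=\s_n\cdots\s_1x_0$. Then
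\begin{equation}\label{moves}
\s_kx_{k-1}=x_k\,,\qquad\s_kx_j=x_j\quad\text{for }j\notin\{k-1,k\}\,.
\end{equation}
The first equality is the definition of $x_k$. For $j\leq k-2$, the generator $\s_k$ commutes with $\s_j\cdots\s_1$ and fixes $x_0$. For $j>k$, we use $\s_k(\s_j\cdots\s_1)=(\s_j\cdots\s_1)\s_{k+1}$.

We also need Dehornoy's theorem. Let $H$ be the subgroup of $\bb_\bn$ generated by $\s_2,\s_3,\ldots$, and let $P$ be the set of braids represented by a word in which $\s_1$ occurs and $\s_1^{-1}$ does not. The theorem says that
\begin{equation}\label{dehornoy}
\bb_\bn\ \text{ is the disjoint union of }\ P,\ H\ \text{ and }\ P^{-1}\,.
\end{equation}
See \cite{D}, or Properties A and C in \cite[Chapter II]{DDRW}.

\begin{lem}\label{cosets}
There exist a countable totally ordered set $X$, an action of $\bb_\bn$ on $X$ by increasing bijections, and points $x_0<x_1<x_2<\ldots$ of $X$, such that $x_n=\s_n\cdots\s_1x_0$ for $n\geq1$ and $\s_nx_0=x_0$ for $n\geq2$.
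\end{lem}
\begin{proof}
Let $X=\bb_\bn/H$, and declare $\beta H<\beta'H$ if $\beta^{-1}\beta'\in P$. This relation is well defined because $HPH\subset P$, and transitive because $PP\subset P$. By \eqref{dehornoy} it is a total order. It is clearly invariant under left translations.

Put $x_0=H$ and $x_n=\s_n\cdots\s_1H$. Since $\s_1\in P$, we have $x_0<x_1$. Suppose that $x_{n-1}<x_n$. Applying $\s_{n+1}$ and using \eqref{moves}, we get $x_{n-1}<x_{n+1}$. Applying $\s_n$ to this inequality, we get $x_n<x_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{braid}]
Let $\f$ be spreadable and let $X$ be as in Lemma \ref{cosets}. Put
$$\gb=\ast_X\ga\,,\qquad\om=\f_X\,,\qquad\iota_n=i_{x_n}\,,\qquad\rho(\beta)=\a_\beta\,.$$
Every braid acts on $X$ as an increasing bijection, so $\rho$ preserves $\om$ by Lemma \ref{extension}. The relations \eqref{PRL} follow from the corresponding relations among the $x_n$. Since $n\mapsto x_n$ is increasing, the distribution of the sequence is $\f$, again by Lemma \ref{extension}.

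The converse is due to Gohm and K\"ostler \cite{GK}, and we recall the argument. Apply \eqref{moves} to the action of $\bb_\bn$ on the homomorphisms from $\ga$ to $\gb$. For $h\leq n$, the automorphism $\rho(\s_{h+1}\cdots\s_{n+1})$ fixes $\iota_j$ if $j<h$, and sends $\iota_j$ to $\iota_{j+1}$ if $h\leq j\leq n$. So the distribution is invariant under the increasing map of $\bn$ whose range omits only $h$. On a finite set, every increasing map of $\bn$ agrees with a composition of such maps.
\end{proof}

\subsection{Von Neumann algebraic probability spaces}
The question in \cite{EGK17} concerns the setting of \cite{GK}, which we now recall. A \emph{probability space} $(\ca,\om)$ is a von Neumann algebra with separable predual, together with a faithful normal state. We denote its modular group by $\g^\om$. A \emph{random variable} $\iota:(\ca_0,\om_0)\to(\ca,\om)$ is an injective normal $*$-homomorphism such that $\om\circ\iota=\om_0$ and $\iota(\ca_0)$ is the range of an $\om$-preserving conditional expectation. By Takesaki's theorem \cite{T}, the last condition means that $\iota(\ca_0)$ is invariant under $\g^\om$, and then $\g^\om_t\circ\iota=\iota\circ\g^{\om_0}_t$. Spreadability and braidability of a sequence of random variables are defined as above.

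The von Neumann algebra generated by a sequence of random variables is invariant under the modular group. Restricting to it, we may assume that the sequence generates $\ca$.

\begin{thm}\label{braidvN}
Let $\iota_n:(\ca_0,\om_0)\to(\ca,\om)$, $n\in\bn$, be a spreadable sequence of random variables that generates $\ca$. There exist a probability space $(\widetilde\ca,\widetilde\om)$ and a random variable $\Theta:(\ca,\om)\to(\widetilde\ca,\widetilde\om)$ such that $(\Theta\circ\iota_n)_{n\in\bn}$ is a braidable sequence of random variables. If $\om$ is a trace, so is $\widetilde\om$.
\end{thm}
\begin{proof}
Let $\ga$ be the $\s$-weakly dense $C^*$-subalgebra of $\ca_0$ on which $\g^{\om_0}$ is pointwise norm continuous. The $\iota_n$ define a $*$-homomorphism $\pi_0:\ast_\bn\ga\to\ca$ with $\s$-weakly dense range, and $\f=\om\circ\pi_0$ is spreadable. Let $X$ be as in Lemma \ref{cosets} and let $(\pi,\ch,\xi)$ be the GNS triple of $\f_X$. Put $\widetilde\ca=\pi(\ast_X\ga)''$, and let $\widetilde\om$ be the vector state of $\xi$.

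For finite $F\subset X$, the closure of $\pi(\ast_F\ga)\xi$ embeds isometrically in the GNS space of $\om$, which is separable. Since $X$ is countable, $\ch$ is separable, and $\widetilde\ca$ has separable predual.

To see that $\widetilde\om$ is faithful, let $\g_t$ be the automorphism that acts as $\g^{\om_0}_t$ on each copy of $\ga$, in any of our free products. This defines a pointwise norm continuous group, which commutes with the maps $\a_f$. Since $\pi_0\circ\g_t=\g^\om_t\circ\pi_0$, the state $\f$ is a KMS state for $\g$ at inverse temperature $-1$. The elements $i_x(a)$, with $x\in X$ and $a$ entire for $\g^{\om_0}$, generate a dense $\g$-invariant $*$-subalgebra of entire elements of $\ast_X\ga$. The KMS identity for two elements of this subalgebra involves only finitely many indices, so it passes from $\f$ to $\f_X$. Thus $\f_X$ is a KMS state. The GNS vector of a KMS state is separating for the von Neumann algebra of the representation, and its modular group extends the given dynamics \cite[Corollaries 5.3.4 and 5.3.9, Theorem 5.3.10]{BR}. Hence $\widetilde\om$ is faithful and
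\begin{equation}\label{modular}
\g^{\widetilde\om}_t\circ\pi=\pi\circ\g_t\,.
\end{equation}
If $\om$ is a trace, then $\g$ is trivial, and $\widetilde\om$ is a trace.

Let $f(n)=x_n$ and $\cn=\pi(\a_f(\ast_\bn\ga))''$. Both $\ca$ and $\cn$ are generated by a representation of $\ast_\bn\ga$ and carry a faithful normal state that pulls back to $\f$. By uniqueness of the GNS construction, there is a state-preserving isomorphism $\Theta:\ca\to\cn$ with $\Theta\circ\pi_0=\pi\circ\a_f$. By \eqref{modular}, the algebras $\cn$ and $\Theta(\iota_n(\ca_0))=\pi(i_{x_n}(\ga))''$ are invariant under $\g^{\widetilde\om}$. So $\Theta$ and the $\Theta\circ\iota_n$ are random variables.

Finally, the automorphisms $\a_\beta$, $\beta\in\bb_\bn$, preserve $\f_X$. They are therefore implemented by a unitary representation of $\bb_\bn$ that fixes $\xi$, and they extend to an $\widetilde\om$-preserving action on $\widetilde\ca$. The relations \eqref{PRL} for the maps $\Theta\circ\iota_n$ hold on $\ga$, hence on $\ca_0$ by normality.
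\end{proof}

\begin{rem}
By \cite[Theorem 3.12 and Remark 3.13]{ADR}, one cannot always take $\widetilde\ca=\ca$, so the enlargement in Theorem \ref{braidvN} is necessary. The enlargement does preserve the relations among the variables, because any finitely many of the new variables have the same joint distribution as finitely many of the old ones. For example, the process of \cite[Theorem 3.12]{ADR}, which lives on a twisted tensor product indexed by $\bn$, is braidable inside the same twisted tensor product indexed by $X$.
\end{rem}

\end{document}
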